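\documentclass[oneside,english]{amsart}
\usepackage[top=2.7cm, bottom=3.7cm, right=2.2cm, left=2.2cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathcal C_1[g_0]}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Sp}{\mathbb S}

\begin{document}
\title[The $Q/R$-Yamabe problem]{The $Q/R$-Yamabe problem in every conformal class with positive Yamabe constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge, Wang and Wei found conformal metrics with constant quotient $Q/R$ on closed manifolds with non-negative scalar curvature and semi-positive $Q$ curvature. We remove the assumption on the $Q$ curvature: in every dimension $n\ge3$, each conformal class with positive Yamabe constant contains a metric with $R>0$ and $Q/R$ constant. The sign of the constant is a conformal invariant. When it is non-positive, the solution is unique up to scaling, and it minimizes the associated functional among metrics of positive scalar curvature. Minimizers are also obtained for the positive sign in dimensions three and four. The main tools are a sharp condition, $Q\ge-\Lambda R$, under which the linearized equation is positive, and an a priori estimate which uses $Q$ only through an upper bound. Finally, we construct four-dimensional conformal classes with negative Yamabe constant in which the problem has no solution.
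\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g_0)$ be a closed connected manifold of dimension $n\ge3$. By the work of Yamabe, Trudinger, Aubin and Schoen, the conformal class $[g_0]$ contains a metric of constant scalar curvature; see \cite{LP}. The sign of that constant is the sign of the Yamabe constant $Y(M,[g_0])$, and the metric is unique up to scaling when the sign is non-positive.

The fourth order version of the problem, for Branson's $Q$ curvature, has been studied by Chang--Yang \cite{CY}, Gursky--Malchiodi \cite{GM}, Hang--Yang \cite{HY3} and many others. Ge--Wang--Wei \cite{GWW} proposed a version involving both curvatures.

\medskip
\noindent{\bf The $Q/R$-Yamabe problem.} {\it Find $g\in[g_0]$ with nowhere vanishing scalar curvature such that
\begin{equation}\label{QR}
Q_g/R_g=c\quad\text{for some constant }c.
\end{equation}}

They solved it when $R_{g_0}\ge0$ and $Q_{g_0}$ is semi-positive, that is, $Q_{g_0}\ge0$ and $Q_{g_0}\not\equiv0$. For $n=4$ this covers the classes with $Y>0$ and $\int Q>0$, by Chang--Gursky--Yang \cite{CGY}. For $n\ge5$ it covers the classes with $Y>0$ and positive Paneitz operator, by Gursky--Hang--Lin \cite{GHL} and M.~Li \cite{Li}. Hang \cite{Hang} treated the borderline case $c=0$ for $n\ge5$. Each of these results needs a positivity assumption of fourth order. We show that none is necessary.

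\begin{thm}\label{main}
Let $n\ge3$ and $Y(M,[g_0])>0$. Then there is a metric $g\in[g_0]$ with $R_g>0$ which solves \eqref{QR}. The sign of $c$ depends only on $[g_0]$. If $c\le0$, every solution of \eqref{QR} in $[g_0]$ is a constant multiple of $g$.
\end{thm}

Thus $Y(M,[g_0])>0$ is necessary and sufficient for a solution with positive scalar curvature. We call $[g_0]$ \emph{$Q$-positive}, \emph{$Q$-null} or \emph{$Q$-negative} according to the sign of $c$. The hypothesis of \cite{GWW} implies $Q$-positivity, which is restrictive: in dimension three it can hold only on spherical space forms (Remark \ref{examples}). Theorem \ref{main} applies to every manifold that admits positive scalar curvature.

The solutions are extremal in the cone $\C=\{g\in[g_0]\mid R_g>0\}$. Following \cite{GWW}, define the scale invariant functional
\[
\F(g)=\frac1{n-4}\,\frac{\int_MQ_g\,d\mu_g}{\big(\int_MR_g\,d\mu_g\big)^{\frac{n-4}{n-2}}}\qquad(n\ne4).
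\]
For $n=4$ and $g=e^{2w}g_0$, with $P_{g_0}$ the Paneitz operator and $\kappa=\int_MQ_{g_0}d\mu_{g_0}$, set
\[
\F(g)=\int_M\Big(\frac12wP_{g_0}w+Q_{g_0}w\Big)d\mu_{g_0}-\frac\kappa2\log\int_MR_g\,d\mu_g .
\]
Replacing $g_0$ by a conformal metric changes this last functional by a constant.

\begin{thm}\label{extremal}
Let $n\ge3$ and $Y(M,[g_0])>0$, and exclude the conformal classes of the round $\Sp^3$ and $\Sp^4$. Then the infimum of $\F$ over $\C$ is attained by a solution of \eqref{QR}. If $[g_0]$ is not $Q$-positive, the minimizer is unique up to scaling.
\end{thm}

In the $Q$-negative case the quotient can be prescribed freely.

\begin{thm}\label{prescribed}
If $Y(M,[g_0])>0$ and $[g_0]$ is $Q$-negative, then every negative smooth function on $M$ equals $Q_g/R_g$ for some $g\in\C$.
\end{thm}

The remaining hypothesis in Theorem \ref{main} cannot be dropped. If $Y=0$, the scalar curvature of every conformal metric vanishes somewhere. For $Y<0$ we have the following.

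\begin{thm}\label{counter}
There is a closed four-manifold $(M,g_0)$ with $Y(M,[g_0])<0$ such that no metric in $[g_0]$ has nowhere vanishing scalar curvature and constant quotient $Q/R$.
\end{thm}

The method of \cite{GWW} inverts the Paneitz operator and uses the sign of its Green function. In a $Q$-negative class the operator may have a kernel, and the maximum principle of \cite{GM} for it is not available. We work instead with the condition
\begin{equation}\label{cone}
J_g>0,\qquad Q_g+\Lambda J_g\ge0,\qquad\text{where }J_g=\frac{R_g}{2(n-1)}\text{ and }\Lambda\ge0\text{ is a constant}.
\end{equation}
Every metric in $\C$ satisfies \eqref{cone} with $\Lambda=1$ after a rescaling. We prove that \eqref{cone} makes the linearization of $Q+\Lambda J$ positive. A continuity path inside \eqref{cone} then ends either at a solution with $c\le0$ or at a metric with $R>0$ and $Q>0$. The same inequality, combined with an exact identity for $\F$, gives uniqueness.

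For $Q$-positive classes with $n\ge5$ we then apply the theorem of Ge--Wang--Wei; that case is theirs and is not reproved. For $n=3,4$ we construct minimizers directly.

\medskip
\noindent{\it Plan of the paper.} Section \ref{s2} reviews earlier results and the maximum principle. Section \ref{s3} contains the basic inequality and the uniqueness theorem. In Section \ref{s4} we carry out the continuity method and prove Theorem \ref{prescribed}. Sections \ref{s5} and \ref{s6} treat $Q$-positive classes in dimensions three and four. Section \ref{s7} completes the proofs of Theorems \ref{main} and \ref{extremal}. Theorem \ref{counter} is proved in the Appendix.

\section{Yamabe problems for \texorpdfstring{$Q$ and $Q/R$}{Q and Q/R}}\label{s2}

\subsection{Curvatures and conformal operators}
Let $A=\frac1{n-2}(Ric-Jg)$ be the Schouten tensor, so that $\operatorname{tr}A=J$. The $Q$ curvature and the Paneitz operator are
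\begin{equation}\label{defQ}
Q=-\Delta J-2|A|^2+\frac n2J^2,\qquad P=D+\frac{n-4}2Q,
\end{equation}
where
\[
D\phi=\Delta^2\phi+\operatorname{div}\big((4A-(n-2)Jg)(\n\phi,\cdot)\big).
\]
To handle all dimensions together, we attach to $\tilde g=e^{2w}g$ the quantities
\begin{equation}\label{uv}
m=\frac{n-4}2,\qquad u=e^{mw},\qquad v=\int_0^we^{ms}ds,\qquad j=e^{2w}J_{\tilde g}.
\end{equation}
Note that $u=1+mv$. With all operators and integrals on the right taken in $g$, the standard transformation laws read
\begin{gather}
j=J-\Delta w-\frac{n-2}2|\n w|^2,\qquad uj=Ju-\Delta v-u|\n w|^2,\label{lawJ}\\
ue^{4w}Q_{\tilde g}=Dv+Qu,\label{lawQ}\\
\int_MJ_{\tilde g}\,d\mu_{\tilde g}=\int e^{(n-2)w}j=\int e^{(n-2)w}\Big(J+\frac{n-2}2|\n w|^2\Big).\label{totalJ}
\end{gather}

\subsection{Earlier results}
The following is Theorem 7.5 of \cite{GWW}; for the round sphere see also their Theorem 3.1.

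\begin{thm}[Ge--Wang--Wei]\label{GWWthm}
Let $n\ge5$, $R_{g_0}\ge0$ and $Q_{g_0}$ semi-positive. Then the infimum of $\F$ over $\C$ is attained by a smooth metric $g\in\C$ for which $Q_g/R_g$ is a positive constant.
\end{thm}

Subsequent work on the case $c>0$ includes the blow-up examples of Li--Wang--Wei \cite{LWW}, the Liouville theorem of Lu \cite{Lu}, and the Euclidean inequality of Frank--Ge--Wang--Wei \cite{FGWW}.

The result closest to Section \ref{s4} is due to Hang \cite{Hang}, building on \cite{Li}. For $n\ge5$ and $Y>0$ he shows, by the Krein--Rutman theorem, that $\C$ contains a metric with $Q>0$, $Q\equiv0$ or $Q<0$, according to the sign of the first eigenvalue of $P$. In the third case his metric need not solve \eqref{QR}. Our argument does not use this result.

\subsection{Maximum principle}
The next lemma is the argument of \cite[Lemma 2.1]{GM}, with an additional linear term.

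\begin{lem}\label{MP}
Let $Y(M,[g])>0$. If $J_g\ge0$ and $Q_g+\Lambda J_g\ge0$ for some constant $\Lambda\ge0$, then $J_g>0$.
\end{lem}
\begin{proof}
By \eqref{defQ}, $-\Delta J+(\frac n2J+\Lambda)J\ge0$. Hence $J>0$ or $J\equiv0$, and the latter contradicts $Y>0$.
\end{proof}

The following consequence is known \cite{GM,HY3,Vetois}.

\begin{lem}\label{segment}
If $J_g>0$, $Q_g\ge0$ and $\tilde g\in[g]$ has $Q_{\tilde g}\ge0$, then $J_{\tilde g}>0$.
\end{lem}
\begin{proof}
For $s\in[0,1]$ let $g_s$ be the metric corresponding to $sv$ and $1-s+su$ in \eqref{uv}. The right side of \eqref{lawQ} is affine in $s$, so $Q_{g_s}\ge0$. By Lemma \ref{MP}, the open set $\{s\mid J_{g_s}>0\}$ is also closed.
\end{proof}

\begin{lem}\label{sign}
Let $g,\tilde g$ be conformal, and let each of $Q_g,Q_{\tilde g}$ be positive, identically zero, or negative. Then both have the same sign.
\end{lem}
\begin{proof}
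Integrating \eqref{lawQ} gives $\int ue^{4w}Q_{\tilde g}\,d\mu_g=\int uQ_g\,d\mu_g$.
\end{proof}

\section{Paneitz inequality and Uniqueness}\label{s3}

\subsection{A lower bound for the Paneitz form}

\begin{thm}\label{ineq}
Let $n\ge3$ and let $g$ satisfy \eqref{cone}. Then for every smooth $\phi$,
\[
\int\phi D\phi+\Lambda\int|\n\phi|^2\ge0,
\]
with equality only if $\phi$ is constant.
\end{thm}

For $\Lambda=0$ and $n\ge4$ this goes back to Gursky \cite{Gursky}, Xu--Yang \cite{XY} and Gursky--Malchiodi \cite{GM}. From \cite{Gursky,GM} we borrow the idea of testing \eqref{defQ} with $|\n\phi|^2/J$. Lower bounds on $Q/R$ have also been used for the spectrum of the Laplacian on four-manifolds \cite{Jin}. Dimension three requires an additional Kato type inequality.

\begin{proof}
Put $X=\n\phi$. The Bochner formula gives
\[
\int(\Delta\phi)^2=\int|\n^2\phi|^2+(n-2)A(X,X)+J|X|^2 .
\]
Hence, for every real $t$,
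\begin{equation}\label{bochner}
\int\phi D\phi=\int t|\n^2\phi|^2+(1-t)(\Delta\phi)^2+\big(t(n-2)-4\big)A(X,X)+(n-2+t)J|X|^2 .
\end{equation}
If $n\ge6$, the choice $t=\frac4{n-2}\le1$ proves the theorem.

Take $(t,k)=(1,1)$ for $n=4,5$, and $(t,k)=(\frac43,\frac23)$ for $n=3$. We claim that almost everywhere
\begin{equation}\label{kato}
t|\n^2\phi|^2+(1-t)(\Delta\phi)^2\ge k\big|\n|X|\big|^2 .
\end{equation}
For $n=4,5$ this is Kato's inequality. Let $n=3$. The left side is non-negative, and $\n|X|=0$ almost everywhere on $\{X=0\}$. Where $X\ne0$, take an orthonormal frame with $e_1=X/|X|$, so that $|\n|X||^2=\sum_i\phi_{1i}^2$. With $x=\phi_{11}$ and $y=\phi_{22}+\phi_{33}$, the left side of \eqref{kato} is at least
\[
\frac43\Big(x^2+\frac{y^2}2\Big)-\frac13(x+y)^2+\frac83(\phi_{12}^2+\phi_{13}^2)
=\frac23x^2+\frac13(x-y)^2+\frac83(\phi_{12}^2+\phi_{13}^2).
\]
This proves \eqref{kato}.

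Since $|X|$ is Lipschitz, integration by parts yields
\begin{equation}\label{ground}
\int\big|\n|X|\big|^2=\int J^2\Big|\n\frac{|X|}J\Big|^2-\int\frac{\Delta J}J|X|^2 .
\end{equation}
Where $X\neq0$, define $a$ by $A(X,X)=aJ|X|^2$. Then $|A|^2\ge\big(a^2+\frac{(1-a)^2}{n-1}\big)J^2$, so \eqref{defQ} and \eqref{cone} give
\[
-\frac{\Delta J}J\ge-\Lambda+\Big(2a^2+\frac{2(1-a)^2}{n-1}-\frac n2\Big)J .
\]
Combining this with \eqref{bochner}--\eqref{ground}, we obtain
\[
\int\phi D\phi+k\Lambda\int|X|^2\ge k\int J^2\Big|\n\frac{|X|}J\Big|^2+\int q_n(a)J|X|^2,
\]
where $q_n(a)=k\big(2a^2+\frac{2(1-a)^2}{n-1}-\frac n2\big)+(t(n-2)-4)a+n-2+t$. Explicitly,
\[
q_3=2(a-1)^2,\qquad q_4=\tfrac13(8a^2-10a+5),\qquad q_5=\tfrac12(5a^2-4a+4).
\]
These are non-negative and $k\le1$, so the inequality follows. Equality forces $|X|/J$ to be constant. As $X$ vanishes at a maximum of $\phi$, we get $X\equiv0$.
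\end{proof}

\begin{cor}\label{linear}
Let $g=e^{2w}g_0$ satisfy \eqref{cone} with $\Lambda=1$, and let $\alpha\in(0,1)$. Then the linearization at $w$ of the map $w\mapsto e^{4w}(Q_g+J_g)$ is an isomorphism from $C^{4,\alpha}$ to $C^{0,\alpha}$.
\end{cor}
\begin{proof}
Apply \eqref{lawJ} and \eqref{lawQ} with $g$ as background metric. The linearization is $e^{4w}(D_g-\Delta_g+2J_g)$. The operator in parentheses is elliptic and self-adjoint, and it is positive by Theorem \ref{ineq}.
\end{proof}

\subsection{Minimality and uniqueness}

\begin{thm}\label{rigid}
Let $g\in\C$ satisfy $Q_g=-\Lambda J_g$ for a constant $\Lambda\ge0$. Then $\F(\tilde g)\ge\F(g)$ for every $\tilde g\in\C$, with equality only if $\tilde g$ is a constant multiple of $g$.
\end{thm}

\begin{proof}
Write $\tilde g=e^{2w}g$ and use $g$ as background metric. By scale invariance we may assume that $\tilde g$ and $g$ have the same total scalar curvature. Set
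\[
\mathcal E=\frac12\int vDv+\int Q\int_0^we^{(n-4)s}ds .
\]
Multiplying \eqref{lawQ} by $u=1+mv$ and integrating gives $\int Q_{\tilde g}d\mu_{\tilde g}-\int Q=(n-4)\mathcal E$. So $\F(\tilde g)-\F(g)$ is a positive multiple of $\mathcal E$ when $n\ne4$. When $n=4$ it equals $\mathcal E$ by definition.

Consider the function
\[
H(w)=\int_0^w\big(e^{(n-2)s}-e^{(n-4)s}\big)ds ,
\]
which is non-negative for all real $w$. Add to $\mathcal E$ the quantity $\frac\Lambda{n-2}\big(\int J_{\tilde g}d\mu_{\tilde g}-\int J\big)=0$. Using \eqref{totalJ}, $Q=-\Lambda J$ and $|\n v|^2=e^{(n-4)w}|\n w|^2$, we find
\[
\mathcal E=\frac12\int\big(vDv+\Lambda|\n v|^2\big)+\frac\Lambda2\int H'(w)|\n w|^2+\Lambda\int JH(w).
\]
The middle term has no sign. However, by \eqref{lawJ},
\[
\int H'(w)|\n w|^2=-\int H(w)\Delta w=\int H(w)\Big(j-J+\frac{n-2}2|\n w|^2\Big).
\]
We arrive at the identity
\[
\mathcal E=\frac12\int\big(vDv+\Lambda|\n v|^2\big)+\frac\Lambda2\int H(w)\Big(J+j+\frac{n-2}2|\n w|^2\Big).
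\]
The second integral is non-negative because $J,j>0$. By Theorem \ref{ineq} the first is non-negative, and it vanishes only when $v$, hence $w$, is constant.
\end{proof}

\section{Existence for a non-positive constant}\label{s4}

In this section $Y(M,[g_0])>0$, and we choose $g_0$ with $J_0:=J_{g_0}>0$. We write $Q_0=Q_{g_0}$. Operators, integrals and norms refer to $g_0$.

\subsection{A priori estimates}

\begin{prop}\label{apriori}
Let $f\ge0$ and $h\ge\delta>0$ range over a bounded subset of $C^\infty(M)$, with $\delta$ fixed. Suppose that $g=e^{2w}g_0\in\C$ solves
\begin{equation}\label{general}
e^{4w}(Q_g+hJ_g)=f .
\end{equation}
Put $z=w-\min w$ and $\Lambda=e^{2\min w}$. Then $\Lambda\le C$ and $\|z\|_{C^k}\le C_k$ for every $k$, with constants independent of $f,h,w$.
\end{prop}

\begin{proof}
The metric $\hat g=e^{2z}g_0=\Lambda^{-1}g$ satisfies
\begin{equation}\label{normalized}
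e^{4z}(Q_{\hat g}+\Lambda hJ_{\hat g})=f .
\end{equation}
Let $u,v,j$ be attached to $\hat g$ by \eqref{uv}. Then $v\ge0$, $j>0$, and \eqref{normalized} becomes
\begin{equation}\label{veq}
Dv+\Lambda h\,ue^{2z}j=(f-Q_0)u .
\end{equation}

\noindent{\bf Step 1: an integral bound.} Let $U=e^{(n-2)z/2}$ and $L=-\Delta+\frac{n-2}2J_0$. Then $\min U=1$ and
\begin{equation}\label{LU}
LU=\frac{n-2}2\,jU>0 .
\end{equation}
The Green function of $L$ satisfies $C^{-1}\le G_L(x,y)\le Cd(x,y)^{2-n}$. The representation formula at a minimum point of $U$ gives $\|LU\|_{L^1}\le C$. The same formula and Minkowski's inequality then give
\begin{equation}\label{harnack}
\|U\|_{L^q}\le C_q\qquad\text{for }1\le q<\frac n{n-2}.
\end{equation}
Since $0\le v\le CU$, we have $\|v\|_{L^1}\le C$.

\smallskip
\noindent{\bf Step 2: $\|v\|_{W^{2,p}}\le C_p$ for $1<p<\infty$.} By \eqref{veq}, $Dv\le Cu\le C(1+v)$. Let $S=(1-\Delta)^{-1}$, which preserves positivity, and let $B=(1-\Delta)^2-D$, a formally self-adjoint operator of order at most two. The operator $BS$ is bounded on every $L^p$ with $1<p<\infty$, and by duality so is $SB$. Now
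\[
-\Delta v\le(1-\Delta)v=S(Dv+Bv)\le CS(1+v)+SBv .
\]
In the other direction, \eqref{lawJ} and $j>0$ give
\begin{equation}\label{lower}
-\Delta v\ge u|\n z|^2-J_0u\ge-C(1+v).
\end{equation}
Therefore $\|\Delta v\|_{L^p}\le C_p(1+\|v\|_{L^p})$. The $L^p$ estimate for $\Delta$ and the interpolation inequality $\|v\|_{L^p}\le\ve\|v\|_{W^{2,p}}+C_\ve\|v\|_{L^1}$ complete this step.

\smallskip
\noindent{\bf Step 3: $z\le C$.} For $n\ge4$ this follows from $z\le v$ and Step 2. Let $n=3$, so that $u=e^{-z/2}=1/U\le1$. By \eqref{lower},
\[
16|\n\sqrt u|^2=u|\n z|^2\le J_0u-\Delta v .
\]
So $\sqrt u$ is bounded in $W^{1,12}$, and hence in $C^{0,3/4}$. If $\tau=\min\sqrt u$ is attained at $x_0$, then \eqref{harnack} with $q=2$ gives
\[
\int\big(\tau+Cd(x,x_0)^{3/4}\big)^{-4}\le\int U^2\le C .
\]
The left side diverges as $\tau\to0$. Thus $\tau\ge C^{-1}$, that is, $z\le C$.

\smallskip
\noindent{\bf Step 4: conclusion.} By \eqref{LU}, $\int jU=\int J_0U\ge\int J_0>0$. Also $ue^{2z}=e^{nz/2}\ge U$. Integrating \eqref{veq} therefore gives
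\[
\Lambda\delta\int J_0\le\int(f-Q_0)u\le C .
\]
By Steps 2 and 3, $z$ is bounded in every $W^{2,p}$, so $j$ is bounded in every $L^p$. Then \eqref{veq} bounds $v$, and hence $z$, in every $W^{4,p}$. Schauder estimates give the higher derivatives.
\end{proof}

\subsection{The continuity path}
Continuity methods that preserve $R>0$ were used for other fourth order equations in \cite{CGY,GHL}; see also \cite{Mete}. Those paths deform the coefficient of the $\sigma_2$ curvature. Ours keeps the operator fixed and lets the scale of the metric vary.

\begin{thm}\label{trichotomy}
Let $n\ge3$ and $Y(M,[g_0])>0$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] Some $g\in\C$ has $Q_g>0$.
\item[(ii)] Some $g\in\C$ has $Q_g\equiv0$.
\item[(iii)] Some $g\in\C$ has $Q_g=-J_g$.
\end{enumerate}
\end{thm}

\begin{proof}
The cases exclude each other by Lemma \ref{sign}. Under $g_0\mapsto\rho^2g_0$, the function $Q_0+J_0$ becomes $\rho^{-4}Q_0+\rho^{-2}J_0$. Taking $\rho$ large, we may assume that $f_0:=Q_0+J_0>0$. Consider
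\begin{equation}\label{path}
e^{4w}(Q_g+J_g)=tf_0,\qquad g=e^{2w}g_0\in\C .
\end{equation}
Let $T$ be the set of $t\in(0,1]$ for which \eqref{path} has a smooth solution. It contains $1$, with $w=0$. It is open in $(0,1]$ by Corollary \ref{linear}, the implicit function theorem and elliptic regularity. Consequently $t_*=\inf T$ does not belong to $T$.

Take $t_i\in T$ with $t_i\to t_*$, and corresponding solutions $w_i$. By Proposition \ref{apriori}, along a subsequence $z_i\to z$ smoothly and $\Lambda_i\to\Lambda\ge0$. By \eqref{normalized}, the metric $\hat g=e^{2z}g_0$ satisfies
\[
e^{4z}(Q_{\hat g}+\Lambda J_{\hat g})=t_*f_0\ge0,\qquad J_{\hat g}\ge0 .
\]
Lemma \ref{MP} gives $\hat g\in\C$.

If $\Lambda>0$, then $\Lambda\hat g$ solves \eqref{path} with $t=t_*$. Since $t_*\notin T$, we must have $t_*=0$, and (iii) holds. If $\Lambda=0$, then (i) holds when $t_*>0$, and (ii) holds when $t_*=0$.
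\end{proof}

\subsection{Prescribing a negative quotient}

\begin{proof}[Proof of Theorem \ref{prescribed}]
By Lemma \ref{sign} we are in case (iii). We must solve $Q_g+hJ_g=0$ in $\C$ for a given smooth $h>0$. For $s\in[0,1]$ and $g=e^{2w}g_0$ put
\[
h_s=1-s+sh,\qquad N_s(w)=e^{4w}(Q_g+h_sJ_g).
\]
Proposition \ref{apriori} applies to the zeros of $N_s$ with $J_g>0$. For these zeros $\Lambda$ also has a uniform positive lower bound. Otherwise a limit in \eqref{normalized} would be a metric with $Q\equiv0$, contrary to Lemma \ref{sign}. So all these zeros satisfy $\|w\|_{C^{4,\alpha}}<C_0$ for some $C_0$. Let
\[
\mathcal O=\{w\in C^{4,\alpha}\mid J_{e^{2w}g_0}>0,\ \|w\|_{C^{4,\alpha}}<C_0\}.
\]
By elliptic regularity and Lemma \ref{MP}, $N_s$ has no zero on $\partial\mathcal O$.

By \eqref{lawQ}, $N_s(w)-\Delta^2w$ involves at most three derivatives of $w$. Hence $(\Delta^2+1)^{-1}N_s$ is a compact perturbation of the identity, and its Leray--Schauder degree on $\mathcal O$ does not depend on $s$. For $s=0$ there is exactly one zero in $\mathcal O$, by Theorem \ref{rigid} and because rescaling changes $Q/J$. This zero is nondegenerate by Corollary \ref{linear}. The degree is therefore $\pm1$, and $N_1$ has a zero in $\mathcal O$.
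\end{proof}

\section{Positive constant in dimension \texorpdfstring{$n=3$}{n=3}}\label{s5}

Throughout this section $n=3$, $J_0>0$, $Q_0>0$, and $(M,g_0)$ is not conformally equivalent to the round sphere. We need the following result from \cite[Section 2]{HY3}, also quoted in \cite[Theorem 5.1]{GWW}.

\begin{thm}[Hang--Yang]\label{HYthm}
Under these assumptions $P=D-\frac12Q_0$ is invertible, and its Green function $G$ is continuous and strictly negative on $M\times M$.
\end{thm}

Let $E(\phi,\psi)=\int\phi P\psi$ and $E(\phi)=E(\phi,\phi)$, extended to $W^{2,2}\subset C^{0,1/2}$. Property (b) below is condition P of Hang--Yang \cite{HY04}. Theorem \ref{ineq} allows us to verify it.

\begin{lem}\label{lorentz}
Let $\psi\in W^{2,2}$, $\psi\not\equiv0$. Then $E(\psi)>0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $E(\psi,\chi)=0$ for some $\chi\in W^{2,2}$ with $E(\chi)<0$;
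\item[(b)] $\psi$ vanishes at some point.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=\{\phi\in W^{2,2}\mid\int Q_0\phi=0\}$, and let $\sigma$ be the infimum of $\int\phi D\phi\big/\int\frac12Q_0\phi^2$ over $V\setminus\{0\}$. It is attained by a smooth nonconstant $\phi$ with $D\phi=\frac\sigma2Q_0\phi$; the Lagrange multiplier vanishes upon integrating the equation. Theorem \ref{ineq} gives $\sigma>0$.

Normalize $\min\phi=-1$. If $\sigma\le1$, then
\[
P(1+\phi)=-\tfrac12Q_0\big(\sigma+(1-\sigma)(1+\phi)\big)<0 .
\]
Theorem \ref{HYthm} would give $1+\phi>0$ everywhere, a contradiction. Hence $\sigma>1$, and $E$ is positive definite on the hyperplane $V$.

In case (a), $\chi$ and $\psi$ are linearly independent, so some nonzero $a\chi+b\psi$ lies in $V$. Then $a^2E(\chi)+b^2E(\psi)>0$, which forces $E(\psi)>0$. If $\psi(p)=0$, apply (a) to $\chi=G(p,\cdot)\in W^{2,2}$. Indeed, $E(\chi)=G(p,p)<0$ and $E(\psi,\chi)=\psi(p)=0$.
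\end{proof}

\begin{thm}\label{dim3}
The infimum of $\F$ over $\C$ is attained by a metric with constant positive $Q/R$.
\end{thm}

\begin{proof}
Write $g=u^{-4}g_0$. Then \eqref{lawJ}--\eqref{totalJ} become
\[
Q_g=-2u^7Pu,\qquad uj=J_0u+2\Delta u-4\frac{|\n u|^2}u,\qquad
\J(u):=\int J_gd\mu_g=\int J_0u^{-2}+2u^{-4}|\n u|^2,
\]
and $\F(g)=8E(u)\J(u)$. We minimize $E\J$ over
\[
K=\{u\in W^{2,2}\mid u>0,\ j\ge0\text{ a.e.}\}.
\]
This is a convex cone, since $uj$ is concave and $1$-homogeneous in $u$.

\smallskip
\noindent{\bf Step 1: existence of a minimizer.} As $E(1)<0$, there is a minimizing sequence with $E(u_i)<0$ and $\|u_i\|_{L^2}=1$. It is bounded in $W^{2,2}$. A subsequence converges to some $u\ge0$, weakly in $W^{2,2}$ and strongly in $W^{1,4}\subset C^0$. We have $u\not\equiv0$ and $E(u)\le0$, so $u>0$ by Lemma \ref{lorentz}(b). It follows that $u\in K$ and $\J(u_i)\to\J(u)$. Thus $u$ is a minimizer, and $\lambda:=-E(u)/\J(u)>0$.

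\smallskip
\noindent{\bf Step 2: the constraint is inactive.} We compare $u$ with the function towards which the non-local flows of \cite{GM,GWW} would move it. Let $\tilde u\in W^{4,2}$ solve $P\tilde u=-\lambda u^{-3}j$. The function $j\in L^2$ is non-negative and not identically zero, so $\tilde u>0$ by Theorem \ref{HYthm}. Approximate $\lambda u^{-3}j$ in $L^2$ by smooth positive functions. The corresponding solutions lie in $K$ by Theorem \ref{HYthm} and Lemma \ref{segment}, and they converge to $\tilde u$ in $W^{4,2}\subset C^2$. Hence $\tilde u\in K$.

Since $\J'(u)\psi=-2\int u^{-3}j\psi$, we have
\[
(E\J)'(u)\psi=2\J(u)\,E(u-\tilde u,\psi).
\]
Taking $\psi=u$, scale invariance gives $E(u-\tilde u,u)=0$. Taking $\psi=\tilde u-u$, minimality and the convexity of $K$ give $E(u-\tilde u)\le0$. As $E(u)<0$, Lemma \ref{lorentz}(a) yields $u=\tilde u$.

Thus $u\in W^{4,2}\subset C^{2,1/2}$ solves $Pu=-\lambda u^{-3}j$, and $u$ is smooth by Schauder theory. The equation says that $Q_g=2\lambda J_g$. Lemma \ref{MP} gives $J_g>0$.
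\end{proof}

\section{Positive constant in dimension \texorpdfstring{$n=4$}{n=4}}\label{s6}

Now let $n=4$, $J_0>0$ and $Q_0>0$, and assume that $(M,g_0)$ is not conformally equivalent to the round sphere. By Gursky \cite{Gursky}, $\kappa=\int Q_0<16\pi^2$. By Theorem \ref{ineq}, $P=D$ is non-negative and its kernel consists of the constants. Hence $E(w)=\int wPw$ is comparable to $\|w\|^2_{W^{2,2}}$ when $\int w=0$. For such $w$, the Adams type inequality of Chang--Yang \cite{CY} gives
\begin{equation}\label{adams}
\log\int e^{4w}\le\frac{E(w)}{8\pi^2}+C .
\end{equation}

\begin{thm}\label{dim4}
The infimum of $\F$ over $\C$ is attained by a metric with constant positive $Q/R$.
\end{thm}

\begin{proof}
Up to an additive constant,
\[
\F(w)=\frac12E(w)+\int Q_0w-\frac\kappa2\log\J(w),\qquad\J(w)=\int e^{2w}(J_0+|\n w|^2).
\]
This functional is $C^1$ on $W^{2,2}$ and invariant under adding constants. It is weakly lower semicontinuous, because the maps $w\mapsto\n w$ and $w\mapsto e^{2w}$ are compact into $L^3$.

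Coercivity is obtained as in \cite[Section 6]{GWW}. For $\int w=0$, H\"older's inequality and \eqref{adams} give $\J(w)\le C(1+E)e^{E/(16\pi^2)}$, where $E=E(w)$. So
\[
\F(w)\ge\frac12\Big(1-\frac\kappa{16\pi^2}\Big)E-C\sqrt E-C\log(1+E)-C .
\]
Therefore $\F$ has a minimizer $w$ on the closed convex set
\[
K=\{w\in W^{2,2}\mid j=J_0-\Delta w-|\n w|^2\ge0\text{ a.e.}\}.
\]

Put $f=\kappa e^{2w}j/\J(w)$. Then $0\le f\in L^{3/2}$ and $\int f=\kappa$. Let $\tilde w\in W^{4,3/2}\subset W^{2,6}$ solve $P\tilde w+Q_0=f$. Approximating $f$ in $L^{3/2}$ by smooth non-negative functions with integral $\kappa$, and using Lemma \ref{segment}, we see that $\tilde w\in K$. Since $\J'(w)\psi=2\int e^{2w}j\psi$, minimality gives
\[
0\le\F'(w)(\tilde w-w)=\langle Pw+Q_0-f,\tilde w-w\rangle=-E(w-\tilde w).
\]
So $w-\tilde w$ is constant, and $Pw+Q_0=f$. Now $w\in W^{2,6}\subset C^1$, hence $f\in L^6$ and $w\in W^{4,6}$. Schauder theory shows that $w$ is smooth. The metric $g=e^{2w}g_0$ satisfies $Q_g=\frac\kappa{\J(w)}J_g$, and $J_g>0$ by Lemma \ref{MP}.
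\end{proof}

\section{Existence for every dimension \texorpdfstring{$n\ge3$}{n>=3}}\label{s7}

\begin{proof}[Proof of Theorems \ref{main} and \ref{extremal}]
Apply Theorem \ref{trichotomy}. In cases (ii) and (iii) we already have a solution of \eqref{QR} with $c\le0$. By Theorem \ref{rigid} it is the only minimizer of $\F$ over $\C$, up to scaling.

In case (i) we may assume that $R_{g_0}>0$ and $Q_{g_0}>0$. A minimizing solution with $c>0$ is provided by Theorem \ref{dim3}, \ref{dim4} or \ref{GWWthm}, according as $n=3$, $n=4$ or $n\ge5$. In the two excluded classes the round metric solves \eqref{QR} with $c>0$.

Finally, any solution of \eqref{QR} has $R>0$, because $R$ does not vanish and $Y>0$. By Lemma \ref{sign}, the constants of any two solutions have the same sign. If this sign is non-positive, both solutions minimize $\F$ by Theorem \ref{rigid}, and so they differ by a constant factor.
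\end{proof}

For $n=4$ the sign of $c$ is that of $\int Q$. For $n\ge5$ it is that of the first eigenvalue of $P$, by \cite{Hang} and Lemma \ref{sign}. For $n=3$ we obtain the following counterpart of the criteria in \cite{CGY,GHL,Li}.

\begin{cor}
Let $n=3$. The class $[g_0]$ contains a metric with $R>0$ and $Q>0$ if and only if it contains a metric with $R>0$ and $\int_MQ\,d\mu>0$.
\end{cor}
\begin{proof}
One implication is trivial. In cases (ii) and (iii) of Theorem \ref{trichotomy}, Theorem \ref{rigid} gives $\F(g)=-\int Q_gd\mu_g\int R_gd\mu_g\ge0$ for all $g\in\C$. This proves the other.
\end{proof}

\begin{remark}\label{examples}
$Q$-negative classes are plentiful.
\begin{enumerate}
\item Let $n=3$. Then $\int Q=\int(4\sigma_2(A)-\frac12J^2)$, so $R>0$ and $\int Q\ge0$ imply $\int\sigma_2(A)>0$. By \cite{CD,GLW}, $M$ is then diffeomorphic to a spherical space form. On any other three-manifold, every class with $Y>0$ is $Q$-negative. For example, on $\Sp^1\times\Sp^2$ the product metric is the only solution in its class up to scaling, whatever the length of the circle.
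\item Let $n=4$ and $\chi(M)<0$. Every class with $Y>0$ is $Q$-negative, since $\int Q\le8\pi^2\chi(M)$.
\item Let $n\ge4$. Take the product of a closed hyperbolic $(n-2)$-manifold with a round two-sphere, with the radius chosen so that $R$ is positive and small. Then $Q<0$, so this class and all $C^4$-nearby classes are $Q$-negative.
\end{enumerate}
\end{remark}

\appendix
\section{Nonexistence for a negative Yamabe constant}

We prove Theorem \ref{counter}. We construct classes with $\int Q=0$, which forces $c=0$, in which the metric with $Q\equiv0$ has positive scalar curvature somewhere.

\subsection{The metrics}
Let $(\Sigma,\gamma)$ be a closed hyperbolic surface whose Laplacian has first nonzero eigenvalue greater than $2/3$. The Bolza surface qualifies, since its eigenvalue exceeds $3.8$ \cite{Jenni}. Let $dA$ be the area element and $|\Sigma|$ the area.

Fix $p\in\Sigma$ and isothermal coordinates $x$ centered at $p$, with $\gamma=|dx|^2$ at $p$. Choose $\zeta\in C_c^\infty(\mathbb R^2)$ with $\int_{\mathbb R^2}(\Delta\zeta)^2=|\Sigma|$. For $s\in[0,2]$ and small $\ve>0$ set
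\[
\eta=s\ve\,\zeta(x/\ve),\qquad\gamma_\ve=e^{2\eta}\gamma,\qquad g_\ve=\gamma_\ve\oplus\gamma\quad\text{on }M=\Sigma\times\Sigma .
\]
The Gauss curvature of $\gamma_\ve$ is $K=-e^{-2\eta}(1+\Delta_\gamma\eta)$. It equals $-1$ outside a ball of radius $C\ve$, and $|K|\le C/\ve$. Put $N=K^2+4K+1$. As $\ve\to0$, uniformly in $s$,
\begin{equation}\label{limits}
\eta\to0\text{ in }C^0,\qquad K\to-1\text{ in }L^{3/2},\qquad\|K\|_{L^2}\le C,\qquad
N\,dA_{\gamma_\ve}\rightharpoonup s^2|\Sigma|\delta_p-2\,dA .
\end{equation}
By the intermediate value theorem we can choose $s=s_\ve\to\sqrt2$ so that $\int_\Sigma N\,dA_{\gamma_\ve}=0$.

The Schouten tensor of $g_\ve$ has eigenvalue $\frac{2K+1}6$ on the first factor and $-\frac{K+2}6$ on the second. Hence
\[
J_{g_\ve}=\tfrac13(K-1),\qquad Q_{g_\ve}=-\tfrac13(\Delta_{\gamma_\ve}K+N),
\]
and, with $\n_1,\n_2$ the gradients along the two factors,
\begin{equation}\label{form}
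\int_M\phi P_{g_\ve}\phi\,d\mu_{g_\ve}=\int_M\Big((\Delta_{g_\ve}\phi)^2-\tfrac23(K+2)|\n_1\phi|^2_{g_\ve}+\tfrac23(2K+1)|\n_2\phi|^2\Big)d\mu_{g_\ve}.
\end{equation}
In particular $\int Q_{g_\ve}d\mu_{g_\ve}=0$. By the Gauss--Bonnet theorem $\int R_{g_\ve}d\mu_{g_\ve}<0$, so $Y(M,[g_\ve])<0$.

From now on, norms and unmarked operators refer to $\gamma$ or $\gamma\oplus\gamma$. We have $\Delta_{g_\ve}=e^{-2\eta}\Delta_1+\Delta_2$. The embedding $W^{1,2}(\Sigma)\subset L^6(\Sigma)$, applied on each slice, gives
\[
\int_M|K+1||\n\phi|^2\le C\|K+1\|_{L^{3/2}(\Sigma)}\|\phi\|^2_{W^{2,2}(M)} .
\]
So \eqref{form} differs from $\int_M\big((\Delta\phi)^2-\frac23|\n\phi|^2\big)$ by $o(1)\|\phi\|^2_{W^{2,2}}$. By the choice of $\Sigma$, for small $\ve$,
\begin{equation}\label{coercive}
\int_M\phi P_{g_\ve}\phi\,d\mu_{g_\ve}\ge C^{-1}\|\phi\|^2_{W^{2,2}}\qquad\text{whenever }\int_M\phi=0 .
\end{equation}
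In particular, the kernel of $P_{g_\ve}$ consists of the constants.

\subsection{Proof of Theorem \ref{counter}}
We claim that $g_0=g_\ve$ works for all small $\ve$. Suppose instead that, along a sequence $\ve\to0$, some metric $e^{2w_\ve}g_\ve$ has nowhere vanishing scalar curvature and solves \eqref{QR}. Its scalar curvature is negative because $Y<0$. Its total $Q$ curvature vanishes, so $c=0$ and $P_{g_\ve}w_\ve=-Q_{g_\ve}$.

The operator $\Delta_2$ commutes with $P_{g_\ve}$ and annihilates $Q_{g_\ve}$. Hence $\Delta_2w_\ve$ is constant, and therefore zero. So $w_\ve$ is a function on the first factor, which we normalize to have mean zero. For $\phi\in C^\infty(\Sigma)$ the equation reads
\[
\int_\Sigma\Big(e^{-2\eta}\Delta w_\ve\Delta\phi-\tfrac23(K+2)\langle\n w_\ve,\n\phi\rangle\Big)dA
=\frac13\int_\Sigma K\Delta\phi\,dA+\frac13\int_\Sigma N\phi\,dA_{\gamma_\ve}.
\]
Take $\phi=w_\ve$. By \eqref{limits} and the embedding $W^{2,2}(\Sigma)\subset C^0(\Sigma)$, the right side is at most $C\|w_\ve\|_{W^{2,2}}$. By \eqref{coercive}, $w_\ve$ is bounded in $W^{2,2}(\Sigma)$. A subsequence converges to some $w$, weakly in $W^{2,2}$ and strongly in every $W^{1,q}$ with $q<\infty$. Passing to the limit with \eqref{limits}, we obtain
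\[
\Delta^2w+\tfrac23\Delta w=\tfrac23\big(|\Sigma|\delta_p-1\big).
\]
Thus $-\Delta w-\frac23w$ is, up to a constant, $\frac23|\Sigma|$ times the Green function of $-\Delta$ with pole $p$. It follows that
\begin{equation}\label{log}
-\Delta w=\frac{|\Sigma|}{3\pi}\log\frac1{d(\cdot,p)}+O(1),\qquad\text{and hence }w\in C^1(\Sigma).
\end{equation}
On the other hand, the negativity of the scalar curvature and \eqref{lawJ} give
\[
-\Delta w_\ve<|\n w_\ve|^2+\tfrac13e^{2\eta}(1-K).
\]
In the limit, $-\Delta w\le|\n w|^2+\frac23\le C$ almost everywhere. This contradicts \eqref{log}. \qed

\end{document}
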